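\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IK}{\mathbb{K}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title[Birational types of complex-hyperbolic Dehn fillings]{On the birational type of four-dimensional complex-hyperbolic Dehn fillings}
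\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a smooth toroidal compactification of a complex-hyperbolic surface can be a blown-up K3 surface, that it can be ruled, and that for a congruence lattice it is never rational or birational to an Enriques surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}\label{s:intro}

Toroidal compactification, due to Ash, Mumford, Rapoport and Tai~\cite{AMRT} and to Mok~\cite{Mok}, turns a finite-volume complex-hyperbolic surface $X$ with torus-like cusps into a smooth projective surface $\oX$ by adding one elliptic curve at each cusp. As a $4$-manifold, $\oX$ is the \emph{Dehn filling} of $X$. Hirzebruch~\cite{Hir} discovered that $\oX$ need not be of general type, and Di Cerbo and Stover posed the problem of classifying the exceptions~\cite[Section~1]{DSbi}.

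Four classes of the Enriques--Kodaira classification are known to occur: surfaces of general type~\cite{DiC}, properly elliptic surfaces~\cite{Mom2}, Abelian surfaces~\cite{Hir}, and bielliptic surfaces~\cite{DSmin}. Whether K3 or Enriques surfaces occur is raised as an open problem in~\cite[Section~1]{DSsph}, and to our knowledge no example of Kodaira dimension $-\infty$ was known. We show that two of the four missing classes do occur, and that the other two never arise from congruence lattices.

\begin{theorem}\label{main-K3}
There is a complex-hyperbolic surface with $24$ cusps, all torus-like of Euler number $7$, whose toroidal compactification is a K3 surface blown up at $24$ distinct points.
\end{theorem}

In particular, a smooth toroidal compactification can be simply connected. The proof is a count of intersection points. We find eight elliptic fibrations on one K3 surface, and three fibers in each of them, that are forced to meet in sevenfold points only.

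Our second result shows that every Kodaira dimension is attained.

\begin{theorem}\label{main-ruled}
For each integer $n\ge1$ there is a complex-hyperbolic surface with $20$ torus-like cusps, sixteen of Euler number $6n$ and four of Euler number $12n$, whose toroidal compactification is a $\IP^1$-bundle over an elliptic curve blown up $36n$ times.
\end{theorem}

Our arguments have points in common with Di Cerbo and Golla's work on Einstein Dehn filling~\cite{DG}, which in turn builds on~\cite{Hir}. They modify a configuration of elliptic curves by finite covers and recognize a ball quotient from equality in the logarithmic Bogomolov--Miyaoka--Yau inequality. They then use the failure of the Hitchin--Thorpe inequality for the filling as an obstruction. The same equality criterion, with symmetries and quotients in place of covers, gives the two theorems above. Characteristic numbers also obstruct birational types: a rational or Enriques filling has to violate the Hitchin--Thorpe inequality, and such violations are rare.

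\begin{theorem}\label{main-congruence}
Let $X=\Gamma\backslash\IB^2$ be a complex-hyperbolic surface with torus-like cusps, where $\Gamma$ is a congruence lattice associated with an imaginary quadratic field $\IK$.
\begin{enumerate}
\item If $\oX$ violates the Hitchin--Thorpe inequality, then $\IK$ is $\IQ(\sqrt{-3})$, $\IQ(\sqrt{-1})$, or $\IQ(\sqrt{-7})$.
\item $\oX$ is neither rational nor birational to an Enriques surface.
\end{enumerate}
\end{theorem}

We do not know whether the second statement holds for all lattices.

Theorems~\ref{main-K3} and~\ref{main-ruled} have no counterpart in higher dimensions. The canonical divisor of the toroidal compactification of a neat ball quotient is nef in complex dimension at least three~\cite{DD}, and it is big~\cite{BT} and even ample~\cite{MY} in dimension at least four.

\subsection*{Organization}
Section~\ref{s:background} fixes the terminology and reviews earlier work, and Section~\ref{s:numbers} collects what we need about characteristic numbers. Theorems~\ref{main-K3}, \ref{main-ruled}, and~\ref{main-congruence} are proved in Sections~\ref{s:K3}, \ref{s:ruled}, and~\ref{s:congruence}, which are independent of each other. Section~\ref{s:final} lists some questions.

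\section{Background and motivation}\label{s:background}

In this paper a \emph{complex-hyperbolic surface} is a quotient $X=\Gamma\backslash\IB^2$ of the unit ball in $\IC^2$ by a torsion-free non-uniform lattice $\Gamma<\mathrm{PU}(2,1)$. Its cusps are \emph{torus-like} if every parabolic element of $\Gamma$ has a unipotent lift to $\mathrm{SU}(2,1)$. The group of a cusp $c$ is then a lattice in the Heisenberg group. Its center is infinite cyclic, and we call the central elements \emph{vertical translations}. The index $e_c$ of the commutator subgroup in the center is the \emph{Euler number} of the cusp.

The toroidal compactification is $\oX=X\cup D$, where $D=\sum D_c$ is a disjoint union of smooth elliptic curves with $D_c^2=-e_c$. We write $\chi(X)=\chi(\oX)$ for the Euler characteristic, and we set
\[
e(X)=\sum_c e_c=-D^2.
\]

We will use two standard consequences of the construction. First, a meridian of $D_c$ generates the vertical translations at $c$. Hence $\pi_1(\oX)=\Gamma/\Gamma^{v}$, where $\Gamma^v$ is generated by all vertical translations in $\Gamma$. Second, a finite-index subgroup $\Gamma'<\Gamma$ induces a finite morphism $\oX'\to\oX$. Its ramification index $r_c$ at a cusp $c$ of $X'$ is the index of one group of vertical translations in the other. Pulling back $D$ gives
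\begin{equation}\label{e:cover}
\frac{e(X)}{\chi(X)}=\frac{1}{\chi(X')}\sum_{c\text{ cusp of }X'}e_c\,r_c^2 .
\end{equation}

The classification problem goes back to Holzapfel's expectation that, up to birational equivalence, ball quotients are ubiquitous among algebraic surfaces~\cite{Hol}. If $\Gamma$ may have torsion, then every class of the classification is represented, by Kasparian and Kotzev~\cite{KK}; see also Stover~\cite{Sto}. For instance, Naruki~\cite{Nar} wrote a K3 surface as a compact ball quotient \emph{orbifold}, branched along $28$ rational curves. We will use the same K3 surface, with a different configuration of curves.

Without torsion the problem is much more rigid, and several non-existence statements have circulated. Momot~\cite{Mom1} asserted that an irregular $\oX$ of non-positive Kodaira dimension is birational to an Abelian surface. Di Cerbo and Stover refuted this with bielliptic examples~\cite{DSmin,DSbi}, and they also refuted a claim that $\oX$ is always irregular, with an example of general type~\cite{DSsph}. The preprint~\cite{Kas} relies on~\cite{Mom1} to assert that the Kodaira dimension of $\oX$ is never negative. Theorem~\ref{main-ruled} shows that this is false too.

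\section{Characteristic numbers, uniformization, and the Hitchin--Thorpe inequality}\label{s:numbers}

We recognize ball quotients through the equality case of the logarithmic Bogomolov--Miyaoka--Yau (log-BMY) inequality. See also~\cite[Section~2]{DSsph}.

\begin{theorem}[{\cite{Kob,TY,Mum,Mok}}]\label{t:BMY}
Let $Z$ be a smooth projective surface, let $D\ne\emptyset$ be a disjoint union of smooth elliptic curves in $Z$, and set $L=K_Z+D$. Then $(Z,D)$ is the toroidal compactification of a complex-hyperbolic surface with torus-like cusps if and only if $L\cdot C>0$ for every irreducible curve $C\not\subset D$ and
\[
L^2=3\chi(Z)>0.
\]
\end{theorem}

By adjunction $L$ has degree zero on each component of $D$. So $L$ is nef, $K_Z\cdot D=-D^2$, and $L^2=K_Z^2-D^2$. Write $\chi=\chi(X)$ and $e=e(X)$, and let $\tau$ be the signature of $\oX$. The signature theorem and Noether's formula give
\begin{equation}\label{e:numbers}
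2\chi+3\tau=K_{\oX}^2=3\chi-e,\qquad 12\,\chi(\cO_{\oX})=4\chi-e .
\end{equation}
Since $2\chi-3\tau=\chi+e>0$, the filling violates the Hitchin--Thorpe inequality $2\chi\ge3|\tau|$ exactly when $e>3\chi$. The examples of~\cite{DG} have $e=4\chi$.

\begin{lemma}\label{l:HT}
If $\oX$ is rational or birational to an Enriques surface, then $e=4\chi-12>3\chi$.
\end{lemma}

\begin{proof}
In both cases $\chi(\cO_{\oX})=1$, so by~\eqref{e:numbers} it is enough to show that $K=K_{\oX}$ has negative square. As $K\cdot D>0$, in the Enriques case $\oX$ is not minimal, and $K^2<0$. In the rational case $h^0(2K)=0$. Also $h^2(2K)=h^0(-K)=0$, because $L$ is nef and $L\cdot K=L^2>0$. Riemann--Roch now gives $K^2+1\le0$.
\end{proof}

\section{A Dehn filling birational to a K3 surface}\label{s:K3}

We refer to~\cite{SS} for the standard facts about elliptic surfaces used here and in the next section. These are the Shioda--Tate and height formulas, and the fact that over $\IC$ the group of torsion sections injects into the group of smooth points of every fiber. In particular, distinct torsion sections are disjoint. We also use that a cycle of $(-2)$-curves on a K3 surface is a fiber of a genus-one fibration.

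\subsection{Naruki's surface}
Let $S\to\IP^1$ be the minimal elliptic surface with equation
\[
y^2+(1+t-t^2)xy+(t^2-t^3)y=x^3+(t^2-t^3)x^2 .
\]
This is the universal elliptic curve for $\Gamma_1(7)$. It is a K3 surface with three fibers of type $I_7$ and three of type $I_1$, and $P=(0,0)$ is a section of order $7$~\cite[Example~9]{Sch}. The seven sections $kP$ and the components of the reducible fibers are $28$ smooth rational curves. Let $\cG$ be their dual graph, and let $\Sigma$ be the set of the seven sections. These curves and their symmetries were studied by Naruki~\cite{Nar} and Ujikawa~\cite{Uji}. Up to Lemma~\ref{l:fibrations} included, we only rederive what we need of this known picture.

Number the components of each $I_7$ cyclically, starting from the one that meets the zero section. Suppose that $P$ meets the components $a_1,a_2,a_3\in\{0,\dots,6\}$. Since $P$ has height zero, $\sum a_j(7-a_j)=28$. Each summand is $0$, $6$, $10$, or $12$, so up to order and signs modulo $7$ we have $(a_1,a_2,a_3)=(1,2,3)$. Thus every component meets exactly one section in $\Sigma$. In the $j$-th fiber, the components meeting $kP$ and $lP$ are adjacent when $a_j(k-l)\equiv\pm1$.

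Therefore $\cG$ consists of three heptagons on $\IZ/7$, with steps $1$, $2$, and $3$, and of seven more vertices, the $k$-th of which is joined to the $k$-th vertex of each heptagon. This is the \emph{Coxeter graph}. It is vertex-transitive, and $\Aut(\cG)\cong\mathrm{PGL}_2(\IF_7)$~\cite{Big}.

The rotation $k\mapsto k+1$ generates a Sylow $7$-subgroup of $\Aut(\cG)$, and $\Sigma$ is its only orbit that spans no edge. So the normalizer of this subgroup preserves $\Sigma$. The normalizer is a Borel subgroup, which is maximal, so it is the full stabilizer of $\Sigma$. It follows that $\Sigma$ has eight translates $\Sigma_1,\dots,\Sigma_8$, which $\Aut(\cG)$ permutes as it permutes $\IP^1(\IF_7)$. By vertex-transitivity, each vertex lies in exactly $8\cdot7/28=2$ of them.

\begin{lemma}\label{l:fibrations}
There are elliptic fibrations $f_1,\dots,f_8\colon S\to\IP^1$, with fiber classes $F_1,\dots,F_8$, that have the following properties.
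\begin{enumerate}
\item The sections of $f_i$ are the curves in $\Sigma_i$. Its singular fibers are the three heptagons of $\cG\setminus\Sigma_i$ and three irreducible nodal curves.
\item There is an automorphism $\sigma_i$ of $S$, of order $7$, that preserves each fiber of $f_i$ and permutes the other seven fibrations cyclically.
\item $F_i\cdot F_j=2$ whenever $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
One heptagon of $\cG\setminus\Sigma_i$ is a fiber of a genus-one fibration $f_i$. The other two are disjoint from it, so they are fibers as well, and the curves in $\Sigma_i$ are sections. A section and these three fibers generate a lattice of rank $20$ and discriminant $\pm7^3$. By Shioda--Tate, all other fibers are irreducible and the Mordell--Weil group is finite. The square of its order divides $7^3$, so this group is $\Sigma_i\cong\IZ/7$. It does not inject into the additive group, so no fiber is cuspidal. Since $\chi(S)=24$, there are three nodal fibers. This proves (1).

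Let $\sigma_i$ be the translation by a generator of the Mordell--Weil group of $f_i$. By (1) it permutes the $28$ curves, and it induces an element of order $7$ in $\Aut(\cG)$ that preserves $\Sigma_i$. Such an element fixes one point of $\IP^1(\IF_7)$ and permutes the others cyclically, which proves (2).

Let $R$ be the sum of the $28$ curves, so that $R\cdot F_i=7$. Each curve lies in a reducible fiber of exactly six of the fibrations, so $3\sum_jF_j=6R$. Hence $\sum_{j\ne i}F_i\cdot F_j=14$, and the seven summands are equal by (2).
\end{proof}

\subsection{Twenty-four elliptic curves}
Let $Q_i$ be the set of the three nodes of the irreducible singular fibers of $f_i$, and let $Q=Q_1\cup\dots\cup Q_8$. By Lemma~\ref{l:fibrations}(1), $Q$ is disjoint from the $28$ rational curves.

The sets $Q_i$ are pairwise disjoint. Indeed, at a point of $Q_i\cap Q_j$ two distinct irreducible fibers would both be singular, and this would give $F_i\cdot F_j\ge4$. So $Q$ has $24$ points.

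\begin{proposition}\label{p:configuration}
There are $24$ smooth elliptic curves in $S$, three fibers of each $f_i$, which meet only at points of $Q$. Each curve contains seven points of $Q$. Each point of $Q$ lies on seven of the curves, and these are pairwise transverse.
\end{proposition}

\begin{proof}
The automorphism $\sigma_i$ permutes the sets $Q_j$ with $j\ne i$ cyclically. So $Q\setminus Q_i$ is the union of three $\sigma_i$-orbits, each containing one point of every such $Q_j$. Each orbit lies in a single fiber of $f_i$. This fiber is irreducible, because $Q$ avoids the $28$ curves. Let $C_i$ be the sum of these three fibers, which a priori might coincide or be singular.

Fix $j\ne i$. The divisors $C_i$ and $C_j$ have no common component, and
\[
C_i\cdot C_j=9\,F_i\cdot F_j=18 .
\]
Both of them contain the $18$ points of $Q\setminus(Q_i\cup Q_j)$. Therefore they meet nowhere else, and their intersection multiplicity is $1$ at each of these points.

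Each of the three fibers in $C_i$ contains some of the $18$ points, so the three fibers are distinct. Moreover $Q_i\subset C_j$, so $C_i$ contains no point of $Q_i$. Hence the three fibers are smooth, and each of them meets $Q$ in exactly one $\sigma_i$-orbit. Finally, a point of $Q_k$ lies on one component of $C_i$ for each $i\ne k$, and on no component of $C_k$.
\end{proof}

\subsection{The proof of Theorem~\ref{main-K3}}
Let $Z$ be the blow-up of $S$ at $Q$, with exceptional divisor $E$. Let $D$ be the proper transform of the curves of Proposition~\ref{p:configuration}. It consists of $24$ disjoint elliptic curves of self-intersection $-7$, so the theorem follows from the next statement.

\begin{proposition}
The pair $(Z,D)$ satisfies the conditions of Theorem~\ref{t:BMY}.
\end{proposition}

\begin{proof}
We have $\chi(Z)=48$ and $K_Z=E$, so
\[
L^2=K_Z^2-D^2=-24+24\cdot7=144=3\chi(Z).
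\]
The divisor $L=E+D$ has degree $6$ on each exceptional curve. Let $C$ be an irreducible curve not contained in $E+D$. If $L\cdot C\le0$, then $C$ is disjoint from $E+D$, so its image in $S$ has degree zero on every $F_i$. This image is not a whole fiber of $f_1$, because $F_1\cdot F_2=2$. So it is one of the $28$ rational curves. But each of these is a section of two of the fibrations, a contradiction.
\end{proof}

\section{Ruled Dehn fillings}\label{s:ruled}

This time we start from Shioda's elliptic modular surface $W\to B$ of full level $6$~\cite{Shi}. The base $B$ has genus one, there are twelve singular fibers, all of type $I_6$, and the group of sections is $(\IZ/6)^2$. Thus $\chi(W)=72$, the canonical divisor is numerically $6F$, where $F$ is a fiber, and each section is an elliptic curve of self-intersection $-6$. Let $D_W$ be the union of the $36$ sections.

The smooth points of a singular fiber form the group $\IC^*\times\IZ/6$, which has $36$ elements of order dividing $6$. So the sections meet every fiber exactly in its $6$-torsion, and each component of a singular fiber meets six of them. It follows that $L_W=K_W+D_W$ is positive on all irreducible curves outside $D_W$, whether or not they lie in a fiber. Moreover
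\[
L_W^2=36\cdot6=3\chi(W).
\]
Hence $W$ is a smooth toroidal compactification of Kodaira dimension one. This example appears in Momot~\cite{Mom2}, and it is a limiting case of Livn\'e's branched covers~\cite{Liv}. Our observation is that $W\setminus D_W$ has a free involution whose quotient still has torus-like cusps.

\begin{lemma}\label{l:inversion}
The fixed locus of the fiberwise inversion $\iota\colon W\to W$ is the union of the four sections of order dividing $2$.
\end{lemma}

\begin{proof}
On the smooth part of any fiber, $\iota$ is the inversion of a group with exactly four elements of order dividing $2$. These lie on the four sections. It remains to consider the nodes. If $\Theta_k$, $k\in\IZ/6$, are the components of a singular fiber, then $\iota$ sends $\Theta_k\cap\Theta_{k+1}$ to $\Theta_{-k-1}\cap\Theta_{-k}$. The congruence $2k\equiv-1\pmod6$ has no solution, so no node is fixed.
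\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-ruled}]
By Lemma~\ref{l:inversion}, $\iota$ has no isolated fixed points, so $Z=W/\iota$ is smooth. The image $D$ of $D_W$ consists of $20$ disjoint sections of $Z\to B$. Four of them form the branch locus and have self-intersection $-12$. The other sixteen are the images of pairs of sections exchanged by $\iota$, and they have self-intersection $-6$.

The branch locus lies in $D$, so $L=K_Z+D$ pulls back to $L_W$. Hence $L$ is positive on the curves outside $D$, and $L^2=108$. The branch locus has Euler characteristic zero, so $\chi(Z)=36$. By Theorem~\ref{t:BMY}, $(Z,D)$ is a smooth toroidal compactification.

The general fiber of $Z\to B$ is an elliptic curve modulo $\pm1$, which is $\IP^1$. So $Z$ is a $\IP^1$-bundle over $B$ blown up $\chi(Z)=36$ times. This is the case $n=1$. In general, pull $(Z,D)$ back along a connected \'etale cover of $B$ of degree $n$. The conditions of Theorem~\ref{t:BMY} are preserved. Each component of $D$ is a section, so its preimage is connected, and its self-intersection is multiplied by $n$.
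\end{proof}

\section{Dehn fillings of congruence quotients}\label{s:congruence}

We will write $e/\chi$ as a product of local factors and bound each of them. Classifying Picard modular surfaces through their Chern numbers is an idea of Holzapfel~\cite{Hol}. The point here is to handle all congruence subgroups at once.

\subsection{The setting}
Let $\IK=\IQ(\delta)$, where $\delta^2=-\Delta$ is the discriminant of $\IK$. Let $\cO$ be its ring of integers, $h$ its class number, $w=|\cO^*|$, and $\psi$ its quadratic character. Let $G$ be the special unitary group of the form $x_1\bar x_3+x_2\bar x_2+x_3\bar x_1$ on $\IK^3$. Its upper triangular subgroup is $TU$, where $T$ consists of the matrices $\diag(a,\bar a/a,1/\bar a)$ and $U$ consists of the matrices
\[
u(x,y)=\begin{pmatrix}1&-\bar x&y\\0&1&x\\0&0&1\end{pmatrix},\qquad y+\bar y+x\bar x=0 .
\]
A lattice $\Gamma<\mathrm{PU}(2,1)$ is a \emph{congruence lattice} associated with $\IK$ if, up to conjugation, it contains the image of a congruence subgroup of $G(\IQ)$. Its preimage in $G(\IQ)$ is then $G(\IQ)\cap H$ for a compact open subgroup $H<G(\IA_f)$. We will often use strong approximation, which says that $G(\IQ)$ is dense in $G(\IA_f)$.

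Let $v$ be the $p$-adic valuation, with $v(p)=1$. We recall the local structure of $G$ from~\cite{Tits}. If $p$ splits in $\IK$, then $G(\IQ_p)=\mathrm{SL}_3(\IQ_p)$. Otherwise $G(\IQ_p)$ acts on a tree, with one orbit of edges and two orbits of vertices, and the following hold.
\begin{itemize}
\item The ends correspond to the Borel subgroups, and each vertex stabilizer acts transitively on them.
\item If $p$ is ramified, every vertex has $p+1$ neighbors. If $p$ is inert, the hyperspecial vertices have $p^3+1$ neighbors.
\item The vertices $z_r$ on the axis of $T$ are indexed by $r\in\varepsilon\IZ$, where $\varepsilon=1$ if $p$ is inert and $\varepsilon=\frac12$ if $p$ is ramified. The element $u(x,y)$ fixes $z_r$ if and only if $v(y)\ge r$, and its associated Weyl reflection fixes $z_{v(y)}$.
\item If $p$ is odd or inert, the stabilizer of $z_0$ is $G(\IZ_p)$.
\end{itemize}
Put $o_p=z_{v(\delta)}$ and let $P_p$ be its stabilizer. For split $p$, put $P_p=\mathrm{SL}_3(\IZ_p)$.

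We also need Prasad's volume formula~\cite{Pra}, in the form given in~\cite[Section~2]{PY}. Let $P'_p$ be maximal compact subgroups, equal to $P_p$ for almost all $p$. If $\Gamma'$ is a torsion-free subgroup of finite index $i$ in $G(\IQ)\cap\prod P'_p$, then
\begin{equation}\label{e:Prasad}
\chi(\Gamma'\backslash\IB^2)=i\cdot\frac{|L(-2,\psi)|}{16}\prod(p^2-p+1).
\end{equation}
The product runs over the inert primes at which $P'_p$ is not hyperspecial.

From now on $X=\Gamma\backslash\IB^2$ is as in Theorem~\ref{main-congruence}. Let $\cN$ be the cone of matrices $\xi$ in the Lie algebra of $G$ with $\xi^2=0$. These have rank at most one, and the lines in $\cN$ correspond to the Borel subgroups. Set
\[
\Omega_p=\{\xi\in\cN(\IQ_p): 1+\xi\in H\},\qquad
\Omega^0_p=\{\xi\in\cN(\IQ_p): 1+\xi\in P_p\}.
\]
These sets are compact, open in $\cN(\IQ_p)$, stable under multiplication by $\IZ_p$, and equal for almost all $p$. A vertical translation of $\Gamma$ has a power in $G(\IQ)$, so its logarithm is rational. Since $H$ is closed and $\IZ$ is dense in $\prod\IZ_p$, the vertical translations of $\Gamma$ are the elements $1+\xi$ with $\xi\in\cN(\IQ)$ and $\xi\in\Omega_p$ for all $p$.

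Define the \emph{level} of $\Gamma$ to be
\[
N=\prod_p p^{k_p},\qquad k_p=\min\{v(\tr\xi\eta):\xi,\eta\in\Omega_p\}.
\]
It is a positive integer, because $\tr\big((1+\xi)(1+\eta)\big)=3+\tr\xi\eta$ and $H$ is compact. The next statement is an arithmetic version of Shimizu's lemma.

\begin{lemma}\label{l:level}
The level satisfies $N\ge5$.
\end{lemma}

\begin{proof}
For each $p$ choose $\xi_p,\eta_p\in\Omega_p$ with $\tr\xi_p\eta_p=N$. They determine opposite Borel subgroups. So there are $g_p\in G(\IQ_p)$ and $t_p\in\IQ_p^*$ such that $(\xi_p,\eta_p)$ is the conjugate by $g_p$ of
\[
\big(t_p\,\delta E_{13},\ N\,t_p^{-1}\delta^{-1}E_{31}\big),
\]
where the $E_{ij}$ are the matrix units. We can arrange that $g_p=1$ and $t_p=1$ for almost all $p$. After multiplying each $\xi_p$ by a unit and $\eta_p$ by its inverse, all the $t_p$ equal one rational number.

By strong approximation, $(g_p)\in H\gamma$ for some $\gamma\in G(\IQ)$. Conjugating the displayed pair by $\gamma$, we get vertical translations $1+\xi$ and $1+\eta$ of $\Gamma$ with $\tr\xi\eta=N$. The characteristic polynomial of $(1+\xi)(1-\eta)$ is $(x-1)(x^2-(2-N)x+1)$. If $N\le3$, this gives non-trivial torsion in $\Gamma$. If $N=4$, the eigenvalues are $1,-1,-1$, which gives torsion or a parabolic element with no unipotent lift.
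\end{proof}

\subsection{A product formula}
The variety $\cN\setminus\{0\}$ is a four-dimensional adjoint orbit. The square of its Kirillov--Kostant form defines a measure $m_p$ on $\cN(\IQ_p)$, which we normalize by $m_p(\Omega_p^0)=1$. It is invariant under the adjoint group and homogeneous of degree two.

For a line $\ell\subset\cN(\IQ_p)$, define $j_p(\ell)$ by $\Omega_p\cap\ell=p^{j_p(\ell)}(\Omega^0_p\cap\ell)$. The group $P_p$ acts transitively on the lines. If $d\ell$ is the invariant probability measure, then
\begin{equation}\label{e:measure}
m_p(\Omega_p)=\int p^{-2j_p(\ell)}\,d\ell .
\end{equation}
The same formula holds for any compact open $\IZ_p$-stable subset of $\cN(\IQ_p)$.

\begin{proposition}\label{p:product}
We have
\[
\frac{e(X)}{\chi(X)}=\rho\prod_pm_p(\Omega_p),\qquad\text{where}\quad\rho=\frac{16\,h\,\Delta}{w\,|L(-2,\psi)|}.
\]
For $\Delta=3,4,7,8$ the constant $\rho$ equals $36$, $32$, $49/2$, $64/3$. In all other cases $\rho\le15$.
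\end{proposition}

\begin{proof}
Let $P=\prod P_p$ and $\Gamma_0=G(\IQ)\cap P$. The trace maps $\delta\cO$ onto $\Delta\IZ$. Hence $U\cap\Gamma_0$ consists of the $u(x,y)$ with $x,y\in\delta\cO$, and every $x\in\delta\cO$ occurs. Its center is $u(0,\delta\IZ)$. The commutators are the elements $u(0,x\bar x'-\bar xx')$, so the commutator subgroup has index $\Delta$ in the center.

By strong approximation and the Iwasawa decomposition, the cusps of $\Gamma_0$ correspond to $T(\IQ)\backslash T(\IA_f)/(T(\IA_f)\cap P)$, so there are $h$ of them. The cusp given by $t\in T(\IA_f)$ has group $\cO^*\ltimes U_t$, where $U_t=U(\IQ)\cap tPt^{-1}$. The index of the commutator subgroup of $U_t$ in its center can be computed one prime at a time, so it is again $\Delta$.

Choose a neat normal congruence subgroup $\Gamma'<\Gamma_0$ contained in $H$, and let $i$ be its index. Consider the cusps $c$ of $\Gamma'$ above a fixed cusp of $\Gamma_0$. Their groups all have the same index $ar$ in $U_t$, where $r$ is the index of the centers. There are $i/(war)$ such cusps, and each has Euler number $\Delta a/r$.

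In~\eqref{e:cover} we have $r_c=r\prod_pp^{-j_p(\ell_c)}$, where $\ell_c$ is the line corresponding to $c$. As $\Gamma_0$ is dense in $P$, equation~\eqref{e:measure} shows that the average of $r_c^2$ over these cusps is $r^2\prod m_p(\Omega_p)$. So together they contribute $(i\Delta/w)\prod m_p(\Omega_p)$ to the sum in~\eqref{e:cover}. The formula now follows from~\eqref{e:Prasad}.

For $\Delta=3,4,7,8,11,15,23$, the values of $|L(-2,\psi)|$ are $\frac29,\frac12,\frac{16}7,3,6,16,48$. This gives the four stated values of $\rho$, followed by $\frac{44}3$, $15$, $\frac{23}2$. For the other fields we use the functional equation, the class number formula, and $L(3,\psi)\ge\zeta(6)/\zeta(3)>0.84$. They give
\[
\rho=\frac{16\pi^2L(1,\psi)}{\Delta\,L(3,\psi)}<\frac{188\,L(1,\psi)}{\Delta}<\frac{591\,h}{\Delta^{3/2}}.
\]
For $\Delta>80$, the bound $L(1,\psi)\le2+\log\Delta$ gives $\rho<15$. For $\Delta\le80$, the last expression is less than $15$: we have $h\le7$ if $\Delta\ge43$, and $h=1,2,2,3,2,4,2$ for $\Delta=19,20,24,31,35,39,40$.
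\end{proof}

\subsection{The local factors}
In this subsection we fix $p$ and write $k=k_p$.

\begin{lemma}\label{l:words}
Let $\Omega\subset\cN(\IQ_p)$ be stable under conjugation by $1+\xi$ for all $\xi\in\Omega$. Suppose that $v(\tr\xi\eta)\ge k$ for all $\xi,\eta\in\Omega$. Then $v(\tr\xi_1\cdots\xi_n)\ge k$ for all $n\ge1$ and all $\xi_1,\dots,\xi_n\in\Omega$.
\end{lemma}

\begin{proof}
We use induction on $n$, the cases $n\le2$ being clear. The identity
\[
(1+\xi)\eta(1-\xi)=\eta+[\xi,\eta]-(\tr\xi\eta)\,\xi
\]
shows that $[\xi,\eta]$ lies in the $\IZ_p$-span of $\Omega$. So, by induction, the trace of a product of length $n$ is independent of the order of the factors modulo $p^k$. In particular, $t=\tr\xi_1\cdots\xi_n$ and $t'=\tr\xi_n\cdots\xi_1$ satisfy $v(t-t')\ge k$. The factors have rank at most one, so $tt'=\prod_{i\in\IZ/n}\tr\xi_i\xi_{i+1}$, and $v(tt')\ge2k$. Hence $v(t)\ge k$.
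\end{proof}

Suppose first that $p$ does not split. To each non-zero $\xi\in\cN(\IQ_p)$ we attach a Busemann function $b_\xi$ on the tree, which increases with slope $\varepsilon$ towards the end determined by $\xi$. We normalize these functions by $G(\IQ_p)$-equivariance and by $b_{yE_{13}}(z_r)=v(y)-r$. Then $1+\xi$ fixes the horoball $\{b_\xi\ge0\}$ pointwise.

Applying a Weyl reflection gives $b_{yE_{31}}(z_r)=v(y)+r$. So, if $\xi$ and $\eta$ determine different ends, then
\begin{equation}\label{e:Busemann}
b_\xi+b_\eta\le v(\tr\xi\eta),
\end{equation}
with equality on the geodesic that joins the two ends. For a point $z$ of the tree, put
\[
\Omega(z,k)=\{\xi: b_\xi(z)\ge k/2\}\cup\{0\}.
\]
This set satisfies the hypotheses of Lemma~\ref{l:words}, and $\Omega(o_p,0)=\Omega_p^0$.

\begin{lemma}\label{l:nonsplit}
If $p$ does not split, then $\Omega_p\subset\Omega(z,k)$ for a point $z$ such that one of the following holds.
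\begin{enumerate}
\item The point $z$ is a vertex and $m_p(\Omega(z,k))=p^{-k}$. Either $k$ is even and $z$ is in the orbit of $o_p$, or $p$ is ramified, $k$ is odd, and $z$ is in the other orbit.
\item The prime $p$ is inert and $m_p(\Omega(z,k))=\theta_p\,p^{-k}$, where $\theta_p=p/(p^2-p+1)\le2/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the equality in~\eqref{e:Busemann}, the horoballs $\{b_\xi\ge k/2\}$, for non-zero $\xi\in\Omega_p$, meet pairwise. Two horoballs with different centers have compact intersection. By Helly's theorem for trees, all of them contain a common point $z$. If $k/2\in\varepsilon\IZ$, we can take $z$ to be a vertex. Otherwise $p$ is inert and $k$ is odd, and we can take $z$ to be the midpoint of an edge.

For ramified $p$, the values $b_\xi(z)$ lie in $\IZ$ if $z$ is in the orbit of $o_p$, and in $\frac12+\IZ$ if it is not. This coset must contain $k/2$, since otherwise~\eqref{e:Busemann} would give $k_p>k$.

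After conjugating, $z$ lies on an edge at $o_p$. If $z=o_p$, then $k$ is even and $\Omega(z,k)=p^{k/2}\Omega_p^0$, which has measure $p^{-k}$. Otherwise let $s$ be $\varepsilon$ times the distance from $o_p$ to $z$, and let $q+1$ be the valence of $o_p$. We have $b_\xi(z)=b_\xi(o_p)+s$ for a fraction $1/(q+1)$ of the ends, and $b_\xi(z)=b_\xi(o_p)-s$ for the others. By~\eqref{e:measure},
\[
m_p(\Omega(z,k))=p^{-k}\,\frac{p^{2s}+q\,p^{-2s}}{q+1}.
\]
For ramified $p$ we have $q=p$ and $s=\frac12$, and the fraction equals $1$. For inert $p$ we have $q=p^3$ and $s\in\{\frac12,1\}$, and the fraction equals $\theta_p$.
\end{proof}

Now suppose that $p$ splits. A non-zero $\xi\in\cN(\IF_p)$ determines a flag $(\operatorname{im}\xi,\ker\xi)$ in $\IP^2(\IF_p)$. The condition $\tr\xi\eta=0$ says that the point of one flag lies on the line of the other, and we then call the two flags \emph{linked}. The bound in the next lemma is the planar case of a theorem of Blokhuis, Brouwer and G\"uven~\cite{BBG}.

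\begin{lemma}\label{l:flags}
A set of $n$ pairwise linked flags in $\IP^2(\IF_p)$ has $n\le2p+1$. If $n\ge4$, its stabilizer in $\mathrm{SL}_3(\IF_p)$ fixes a point or a line.
\end{lemma}

\begin{proof}
Suppose that two of the flags have the same point $x$. The line of a flag linked to both passes through $x$, so $x$ is the unique point common to all the lines. The flags whose point is not $x$ then all have the same line, and $n\le(p+1)+p$. The case of two flags with the same line is dual.

Otherwise all points and all lines are distinct. The line of one flag cannot contain the points of two other flags, since those two would not be linked. So $\binom n2\le n$, and $n\le3$.
\end{proof}

\begin{lemma}\label{l:split}
Suppose that $p$ splits, and put $\beta_p=3/(p^2+p+1)\le1/p$. Then $m_p(\Omega_p)$ is at most $1$, $\beta_p$, $p^{-2}$, or $\beta_p\,p^{-2}$, according to whether $k=0$, $k=1$, $k=2$, or $k\ge3$.
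\end{lemma}

\begin{proof}
Since $H$ is compact, after a change of basis $\Omega_p\subset M_3(\IZ_p)$. This settles the case $k=0$. There are $(p+1)(p^2+p+1)$ flags modulo $p$. If $k\ge1$, then by Lemma~\ref{l:flags} we have $j_p\ge1$ above all but at most $2p+1$ of them. So~\eqref{e:measure} gives
\begin{equation}\label{e:beta}
m_p(\Omega_p)\le\frac{(2p+1)+(p^3+2p^2)\,p^{-2}}{(p+1)(p^2+p+1)}=\beta_p .
\end{equation}

Assume now that $k\ge2$. We claim that $v(\tr\xi_1\cdots\xi_n)\ge nk/3$ for all $\xi_1,\dots,\xi_n\in\Omega_p$. Write $\xi_i=u_i\otimes\phi_i$ and $c_{ij}=\phi_i(u_j)$. The trace equals $c_{12}c_{23}\cdots c_{n1}$, and we may assume that it is not zero. Give the arrow $i\to j$ the weight $v(c_{ij})$, and let $\lambda$ be the least mean weight of a cycle. There are real numbers $s_i$ with $v(c_{ij})+s_i-s_j\ge\lambda$ for all $i,j$: subtract $\lambda$ from all weights, and let $s_j$ be the least weight of a path ending at $j$.

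Call an arrow \emph{tight} if equality holds. Choose a shortest cycle of tight arrows, and let $r$ be its length. There is no other tight arrow between its vertices. So the corresponding principal minor of $(c_{ij})$ has a unique term of least valuation, and it does not vanish. The matrix $(c_{ij})$ has rank at most $3$, so $r\le3$. By Lemma~\ref{l:words} we have $r\lambda\ge k$, and the claim follows.

The set $\Omega_p\cup\{1\}$ spans $M_3(\IQ_p)$. So, by the claim, the entries of $\xi_1\cdots\xi_n$ have valuation at least $nk/3-C$, for a constant $C$. Therefore
\[
\alpha(u)=\inf\{v(\xi_1\cdots\xi_nu)-nk/3: n\ge0,\ \xi_i\in\Omega_p\}
\]
is an additive norm on $\IQ_p^3$, where the valuation of a vector is the least valuation of its entries. It satisfies $\alpha(\xi u)\ge\alpha(u)+k/3$ for $\xi\in\Omega_p$. In a suitable basis, $\alpha(x_1,x_2,x_3)=\min_i(v(x_i)+a_i)$ for some real numbers $a_i$~\cite[Chapter~II]{Weil}. In this basis the entries of every $\xi\in\Omega_p$ satisfy
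\[
v(\xi_{ij})\ge k/3-(a_i-a_j).
\]
We may permute the $a_i$ and change them by integers. Cutting $\IR/\IZ$ at the largest gap between them, we arrange that $a_1\ge a_2\ge a_3$ and $a_1-a_3\le\frac23$, with equality only if $a_1-a_2=a_2-a_3=\frac13$.

If $k\ge3$, or if $a_1-a_3<\frac23$, then $\Omega_p\subset pM_3(\IZ_p)$ and so $m_p(\Omega_p)\le p^{-2}$. When $k\ge3$, the argument for~\eqref{e:beta} applies to $p^{-1}\Omega_p$ and gives $m_p(\Omega_p)\le\beta_pp^{-2}$.

In the remaining case, each $\xi\in\Omega_p$ is integral, is a multiple of $E_{13}$ modulo $p$, and has $v(\xi_{31})\ge2$. So $j_p\ge0$ above the flag of $E_{13}$, $j_p\ge2$ above the $p^3$ flags not linked to it, and $j_p\ge1$ above the other $2p^2+2p$ flags. Now~\eqref{e:measure} gives $m_p(\Omega_p)\le\beta_p/p\le p^{-2}$.
\end{proof}

\subsection{The proof of Theorem~\ref{main-congruence}}
We prove a more precise form of the first statement.

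\begin{proposition}\label{p:six}
If $e(X)>3\chi(X)$, then $(\Delta,N)$ is one of
\[
(3,6),\quad(3,9),\quad(4,5),\quad(4,8),\quad(4,9),\quad(7,7).
\]
\end{proposition}

\begin{proof}
We combine Proposition~\ref{p:product} with Lemmas~\ref{l:nonsplit} and~\ref{l:split}. Suppose that a split prime has $k_p\ge3$. Then $e/\chi\le\frac{49}2\cdot\frac3{28}<3$ if $p=2$, and $e/\chi\le\frac{36}{39}$ if $p$ is odd. So this does not happen, and $m_p(\Omega_p)\le p^{-k_p}$ for all $p$. With Lemma~\ref{l:level} we obtain $5\le N<\rho/3$, and therefore $\Delta\le8$. In the finitely many cases that remain, the two lemmas give the following upper bounds for $e/\chi$.
\[
\begin{array}{c|ccccccc}
 &N=5&6&7&8&9&10&11\\ \hline
\Delta=3&12/7&\mathbf{4}&36/19&3&\mathbf{4}&4/7&12/37\\
\Delta=4&\mathbf{96/31}&16/7&32/43&\mathbf{4}&\mathbf{32/9}&48/31&\\
\Delta=7&7/6&3/2&\mathbf{7/2}&21/8&&&\\
\Delta=8&64/63&32/13&64/129&&&&
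\end{array}
\]
Only the bold entries exceed $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-congruence}(2)]
Suppose that $\oX$ is rational or birational to an Enriques surface. By Lemma~\ref{l:HT}, we are in one of the six cases of Proposition~\ref{p:six}. The subgroup $\Gamma^v$ has index at most $2$ in $\Gamma$. Its toroidal compactification is the universal cover $\widetilde X$ of $\oX$, which is rational or birational to a K3 surface.

The commensurator of $\Gamma$ is the group of rational points of the adjoint group of $G$~\cite{Bor}. Its quotient by the image of $G(\IQ)$ has exponent dividing $3$. Since $\Gamma^v$ lies in this image, so does $\Gamma$. For $\Delta\ne3$ the center of $G(\IQ)$ is trivial, and hence $\Gamma=G(\IQ)\cap H$.

\smallskip
\emph{The case $(4,5)$.} We may assume that the projection $H_5$ of $H$ lies in $\mathrm{SL}_3(\IZ_5)$. It preserves the set of flags obtained by reducing $\Omega_5$ modulo $5$. This set has at least four elements, since otherwise $e/\chi\le32\,(3+183/25)/186<3$. By Lemma~\ref{l:flags}, the index of $H_5$ is divisible by $31$. By~\eqref{e:Prasad}, so is $\chi$. Then $e/\chi=4-12/\chi\ge112/31$, which contradicts the bound $96/31$.

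\smallskip
In the other five cases $N\ge6$, and no prime factor of $N$ splits. We compare $\Gamma$ with an auxiliary lattice. For non-split $p$, let $\Omega_p^+=\Omega(z,k_p)$ be given by Lemma~\ref{l:nonsplit}, with $z=o_p$ for almost all $p$. Define subgroups $H_p^+<G(\IQ_p)$ as follows.
\begin{itemize}
\item If $p\mid N$, then $H_p^+$ is the closed subgroup generated by $1+\Omega_p^+$. It is compact because it fixes $z$, and open because $\Omega_p^+$ spans the Lie algebra.
\item If $p\nmid N$ does not split, then $H_p^+$ is the stabilizer of $z$.
\item If $p$ splits, then $H_p^+$ is a maximal compact subgroup containing $H\cap G(\IQ_p)$.
\end{itemize}
The lattice $\Gamma^+=G(\IQ)\cap\prod H_p^+$ contains $\Gamma^v$.

By Lemma~\ref{l:words}, every $\gamma\in\Gamma^+$ has trace in $3+N\cO$. If all eigenvalues of $\gamma$ have modulus one, then $|\tr\gamma-3|<6\le N$, since $\det\gamma=1$. So $\tr\gamma=3$, and $\gamma$ is unipotent. Thus $X^+=\Gamma^+\backslash\IB^2$ is a complex-hyperbolic surface with torus-like cusps. There is a finite morphism $\widetilde X\to\oX^+$, so $\oX^+$ has $q=0$ and $p_g\le1$, and
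\begin{equation}\label{e:range}
1\le\chi(\cO_{\oX^+})\le2 .
\end{equation}

The second alternative of Lemma~\ref{l:nonsplit} does not occur when $k_p$ is even, because an extra factor $\theta_p\le2/3$ would bring each bold entry of the table below $3$. So, by Proposition~\ref{p:product}, the ratio $e(X^+)/\chi(X^+)$ is at least the relevant entry. For $\Delta=4$ and $\Delta=7$ it is equal to that entry, since by Lemma~\ref{l:words} the level of $\Gamma^+$ is again $N$.

\smallskip
\emph{The cases $(3,6)$, $(3,9)$, and $(4,8)$.} Here $e(X^+)\ge4\chi(X^+)$. By~\eqref{e:numbers} we get $\chi(\cO_{\oX^+})\le0$, which contradicts~\eqref{e:range}.

\smallskip
\emph{The case $(4,9)$.} Up to conjugation $\Omega_3^+=3\,\Omega_3^0$. So $H_3^+$ lies in the kernel of the surjection from $G(\IZ_3)$ onto $\mathrm{SU}_3(\IF_3)$, a group of order $6048$. By~\eqref{e:Prasad} we have $\chi(X^+)\ge189$. Then~\eqref{e:numbers} gives $\chi(\cO_{\oX^+})=\chi(X^+)/27\ge7$, which contradicts~\eqref{e:range}.

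\smallskip
\emph{The case $(7,7)$.} At $p=7$ the vertex $z$ is in the orbit of $z_0$, so its stabilizer $P_7'$ is conjugate to $G(\IZ_7)$. The elements of $\Omega(z_0,1)$ vanish modulo $\delta$. Hence $H_7^+$ lies in the kernel of the surjection from $P_7'$ onto $\mathrm{SO}_3(\IF_7)$, a group of order $336$. It follows that $\chi(X^+)\ge48$ and $\chi(\cO_{\oX^+})=\chi(X^+)/24\ge2$. By~\eqref{e:range} equality holds, so $H_7^+$ is the whole kernel and $\oX^+$ has a non-zero holomorphic $2$-form.

In particular, $\widetilde X$ is birational to a K3 surface and $[\Gamma:\Gamma^v]=2$. The pull-back of the $2$-form vanishes only along rational curves, so $\widetilde X\to\oX^+$ is unramified along the boundary. It is therefore \'etale, and it has degree one because both surfaces have $\chi(\cO)=2$. Thus $\Gamma^v=\Gamma^+$.

It follows that $\Gamma$ normalizes each $H_p^+$. The normalizer of a compact open subgroup of $G(\IQ_p)$ is compact, so $\Gamma$ is contained in
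\[
\Lambda=G(\IQ)\cap\Big(P_7'\times\prod_{p\ne7}H_p^+\Big).
\]
So $\Gamma$ is the preimage of a subgroup of order two in $\Lambda/\Gamma^+=\mathrm{SO}_3(\IF_7)$.

Each local factor of $\Lambda$ is the stabilizer of a self-dual lattice, so $\Lambda=\mathrm{SU}(M)$ for a self-dual $\cO$-lattice $M\subset\IK^3$. The ring $\cO$ is principal and its trace is onto $\IZ$. Hence $M$ contains a hyperbolic plane, and so it contains vectors of norm $1$ and $-1$. The negatives of the reflections in these vectors are involutions in $\Lambda$. As $-1$ is not a square modulo $7$, their images represent both conjugacy classes of involutions in $\mathrm{SO}_3(\IF_7)$. Therefore $\Gamma$ contains an involution, a contradiction.
\end{proof}

\section{Final remarks and questions}\label{s:final}

In the Abelian and bielliptic examples, every exceptional curve is a totally geodesic four-punctured sphere~\cite{DSsph}. In Theorem~\ref{main-K3} the exceptional curves have seven punctures, so by~\cite[Section~2]{DSsph} none of them is totally geodesic.

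That surface has $\chi=48$ and $e=168$, which are also the invariants of the surface $X^+$ in the case $(7,7)$ above. We expect that its lattice is the principal congruence subgroup of level $\sqrt{-7}$, and that the lattice of the first ruled example belongs to the case $(3,6)$. We have not proved either identification, and our arguments do not use them.

\begin{question}
Is the surface of Theorem~\ref{main-K3} the only smooth toroidal compactification birational to a K3 surface?
\end{question}

The one part of the problem of birational types that we leave open is the following.

\begin{question}
Is there a non-congruence or non-arithmetic lattice whose smooth toroidal compactification is rational, or birational to an Enriques surface?
\end{question}

By Lemma~\ref{l:HT}, such a compactification would violate the Hitchin--Thorpe inequality. Its lattice would be generated, up to index two, by vertical translations.

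\end{document}
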